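\documentclass[pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{[#1]_{\rm av}}
\newcommand{\prf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Low-temperature freezing in a dilute random Coulomb antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain rigorous results for Ising spins placed at random in $d=2$ or $3$ dimensions and coupled by antiferromagnetic Coulomb interactions. The evidence for spin glass behavior in this model has so far been numerical. In the dilute limit we prove that the spin glass susceptibility and the correlation length diverge as $T\to0$, at least as fast as $T^{-d+o(1)}$ and $T^{-1+o(1)}$ respectively. There is therefore a transition, at zero temperature or above, in both dimensions. If it is at zero temperature, its exponents satisfy $\eta=2-d$ and $\nu\ge1$. At a small nonzero concentration $x$ the same bounds hold for arbitrarily large systems, with $T$ replaced by $T+x^{1/d}$. We do not determine whether the transition temperature is positive.
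\end{abstract}

\maketitle

\section{Introduction}

In the Edwards-Anderson (EA) model~\cite{EA} every bond has its own random coupling. In many materials, by contrast, the interaction is a fixed function of distance and only the \textit{positions} of the spins are random. An example is the random Coulomb antiferromagnet, which describes the orphan spins of diluted frustrated magnets~\cite{Sen,Rehn15}.

Rehn, Moessner and Young~\cite{RMY} simulated the Ising version of this model. In two dimensions their data indicate a transition at $T=0$, with a correlation length exponent between $2.7$ and $4.5$ according to the Binder ratio. In three dimensions the data are marginal. They noted large corrections to scaling, and they assumed a nondegenerate ground state in order to fix $\eta$. Earlier work on vector spins found a transition at $T=0$ in two dimensions but none at all in three~\cite{Rehn15}. Related Coulomb glass models have also been simulated, with differing conclusions~\cite{GY,Surer,Barzegar}. We know of no proof that spin glass correlations become long-ranged in the random Coulomb antiferromagnet.

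Here we give such a proof for the dilute limit, in both dimensions. We show that two copies of the system agree, up to a global sign, on almost all the sites of a region of size $T^{-1+o(1)}$. This gives power-law lower bounds on the susceptibility and the correlation length, and it fixes $\eta$ at a zero-temperature transition. Our results do not settle the universality class, and they do not reach the concentrations $1/16$ and $1/64$ used in Ref.~\cite{RMY}.

Rigorous work on the EA model at low temperature, such as Ref.~\cite{Chatterjee}, relies on the independence of the couplings. For Gaussian couplings, integrating by parts in a single bond shows that the link overlap is $1-O(T)$, see for example Ref.~\cite{KPY}. In the Coulomb model a single bond cannot be varied, and moving one spin changes $N-1$ couplings. We use instead the fact that the Coulomb potential is \textit{harmonic}. This leads to a sum rule which shows that the force on each site hardly fluctuates. We then show that randomly placed charges cannot be rearranged without changing the forces.

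Several ingredients come from earlier work. The exchange inequality in Sec.~\ref{sec:screen} is the thermal form of the Efros-Shklovskii stability condition~\cite{ES}. Single-particle moves and the maximum principle have been used for gases of mobile charges by Thoma~\cite{Thoma}. In Sec.~\ref{sec:rigid} we use the propagation of smallness for harmonic functions~\cite{LM}, and an argument based on Helly's theorem that is taken from the theory of random convex programs~\cite{CC}.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:quant} the quantities of interest. In Sec.~\ref{sec:results} we state and prove the main theorem and discuss its consequences for $d=2$ and $3$. Section~\ref{sec:concl} contains our conclusions.

\section{The Model}
\label{sec:model}

We use the model of Ref.~\cite{RMY}, with lengths rescaled so that there is one spin per unit volume. At concentration $x$ the lattice spacing is then $h=x^{1/d}$, and a periodic box of side $L$ holds $N=L^d$ spins, with $N$ even. The occupied sites $r_1,\dots,r_N$ form a uniformly random subset of the lattice. The Hamiltonian is
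\begin{equation}
\mathcal H=\sum_{i<j}S_iS_j\,G_h(r_i-r_j),\qquad S_i=\pm1,\qquad \sum_iS_i=0,
\end{equation}
where $G_h$ is the lattice Green function,
\begin{equation}
-\Delta_hG_h(r)=c_d\,(h^{-d}\delta_{r,0}-1/N),\qquad c_2=2\pi,\quad c_3=4\pi .
\label{green}
\end{equation}
Here $\Delta_hf(y)=h^{-2}\sum_e[f(y+he)-f(y)]$, and $e$ runs over the $2d$ unit lattice vectors. The temperature $T=1/\beta$ equals that of Ref.~\cite{RMY} for $d=2$, and is $x^{-1/3}$ times it for $d=3$.

Let $G$ be the periodic continuum Green function, $-\Delta G=c_d(\delta-1/N)$. Its singular part is $G_0(r)=-\ln|r|$ for $d=2$ and $G_0(r)=1/|r|$ for $d=3$. In the \textit{dilute limit}, $x=0$, the sites are independent uniform points and the interaction is $G$. Lattice averages converge to those of this model as $x\to0$ at fixed $N$ and $T$. Our bounds are uniform in $x$, so it is enough to prove them for $x>0$.

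Throughout, $|r|$ is the distance on the torus and $B(y,r)$ is a ball. The letters $C$ and $c$ denote positive constants, independent of $T$, $x$ and $L$, which may change from line to line.

We need two standard facts. First, the additive constant in $G_h$, which is irrelevant by neutrality, can be chosen so that $E=G_h-G$ satisfies
\begin{equation}
|E(r)|\le \frac{Ch^2}{|r|^{d}},\qquad |E(r+he)-E(r)|\le \frac{Ch^3}{|r|^{d+1}}
\label{err}
\end{equation}
at nonzero lattice points. Indeed, on the infinite lattice of unit spacing the Green function is $G_0+{\rm const.}+U(r/|r|)|r|^{-d}+O(|r|^{-d-1})$ with $U$ smooth~\cite{Green}. The resulting bound on nearest-neighbor differences is summable over periodic images, and the two Green functions have the same background term. This gives the second inequality. Summing it along a path to the corner of the box gives the first.

Second, consider an event that involves only the sites in at most half of the box. Its probability is at most $C$ times its probability when lattice points are occupied independently with probability $x$. This follows by comparing the binomial weights for the number of sites outside the region.

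\section{Quantities Calculated and Finite-Size Scaling}
\label{sec:quant}

Let $S$ and $S'$ be two independent equilibrium copies with the same sites, and put $q_i=S_iS_i'$ and $q=N^{-1}\sum_iq_i$. We write $\langle\cdots\rangle$ for the thermal average, $\av{\cdots}$ for the average over sites, and $\Pr$ for the joint probability. With $C_{ij}=\langle S_iS_j\rangle$, the spin glass susceptibility is
\begin{equation}
\chi_{SG}(\mathbf p)=\frac1N\sum_{i,j}\av{C_{ij}^2\cos\mathbf p\cdot(r_i-r_j)},\qquad
\chi_{SG}=\chi_{SG}(0)=N\av{\langle q^2\rangle}.
\end{equation}
The Binder ratio and the correlation length are
\begin{equation}
g=\frac12\left(3-\frac{\av{\langle q^4\rangle}}{\av{\langle q^2\rangle}^2}\right),\qquad
\xi_L=\frac{L}{2\pi}\left(\frac{\chi_{SG}(0)}{\chi_{SG}(\mathbf p_{\min})}-1\right)^{1/2},
\end{equation}
where $\mathbf p_{\min}$ is a shortest nonzero wavevector. Up to a bounded factor in $\xi_L$, these are the definitions of Ref.~\cite{RMY}.

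At a transition with $T_c=0$, the exponents $\nu$, $\eta$ and $\gamma=(2-\eta)\nu$ are defined by the finite-size scaling forms
\begin{equation}
g\simeq\widetilde g(L^{1/\nu}T),\qquad \chi_{SG}\simeq L^{2-\eta}\,\widetilde\chi(L^{1/\nu}T),
\label{fss}
\end{equation}
with $0<\widetilde\chi(0)<\infty$ and $\widetilde g(\infty)=0$. We use Eq.~\eqref{fss} only to translate our bounds into statements about exponents.

\section{Results}
\label{sec:results}

Define
\begin{equation}
k=-\ln\left(T+x^{1/d}\right),\qquad \ell_*=\exp\left(k-k^{3/4}\right)=\left(T+x^{1/d}\right)^{-1+o(1)} .
\end{equation}

\begin{theorem}
Let $d=2$ or $3$. There is a constant $k_0$ such that the following holds whenever $k\ge k_0$ and $L\ge k^5$. Every cube $\Lambda$ of side $\ell$, with $k^5\le\ell\le\min(L,\ell_*)$, satisfies
\begin{equation}
\Big[\Big\langle\Big|\ell^{-d}\sum_{r_i\in\Lambda}q_i\Big|\Big\rangle\Big]_{\rm av}\ge1-\frac3k .
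\label{main}
\end{equation}
Consequently
\begin{equation}
\chi_{SG}\ge\tfrac12\min(L,\ell_*)^d,\qquad \xi_L\ge c\,\min(L,\ell_*).
\label{chi}
\end{equation}
If $L\le\ell_*$, then $\chi_{SG}\ge(1-6/k)N$ and $g\ge1-4/k$.
\end{theorem}

The proof occupies Secs.~\ref{sec:screen}--\ref{sec:overlap}. In all of them $T$ and $h$ are small.

\subsection{Screening}
\label{sec:screen}

We first show that the potential is locally bounded, uniformly in $L$ and $T$. Spread each charge over a sphere of unit radius. The resulting potential is
\begin{equation}
\psi(y)=\sum_jS_jG_1(y-r_j),\qquad G_1(r)=G(r)-\max\{G_0(r)-G_0(1),0\}.
\end{equation}
By neutrality, $\psi$ is harmonic away from these spheres. Fix an origin and a number $t$, and put $\rho(y)=t+|y|^{1/6}$ and $\rho_i=\rho(r_i)$.

\begin{lemma}
\label{lem:screen}
Let $t_0\le t\le L/100$, where $t_0$ is a large constant. With probability at least $1-Ce^{-ct}$:

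(a) every ball $B(y,r)$ with $r\ge\rho(y)$ contains at most $Cr^d$ sites;

(b) there is a number $\mu$ such that $|\psi(y)-\mu|\le t^5+|y|$ for all $y$.
\end{lemma}

\prf \textit{Positions.} Call site $i$ \textit{crowded} if another site lies within $1/\rho_i$ of it. We claim that, with the stated probability, the following holds for every $y$, where $\rho=\rho(y)$. The ball $B(y,\rho)$ contains at least $\rho^d$ sites. The ball $B(y,6\rho)$ contains at most $C\rho^d$ sites, and at most $\rho$ of them are crowded.

The first two statements are Chernoff bounds. For the third, note that $\rho(\cdot)$ stays between $\rho/2$ and $2\rho$ on the larger ball. A crowded site therefore shares a cube with another site in one of $2^d$ shifted grids of mesh $4/\rho$. For each grid, the number $n$ of sites in multiply occupied cubes satisfies $\av{e^n}\le C(1+C\rho^{-2d})^{C\rho^{2d}}\le C$. So each statement fails with probability at most $Ce^{-c\rho}$. Summing over a unit grid of centers, with the radii adjusted by $O(1)$, proves the claim. Part (a) follows by a Vitali covering.

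\textit{Exchanges.} Put
\[
V_{ij}=\sum_{l\ne i,j}S_l\,[G_h(r_i-r_l)-G_h(r_j-r_l)].
\]
If $S_i=1$ and $S_j=-1$, exchanging the two spins lowers the energy by $2V_{ij}$. For $T\le1$, the thermal probability that $S_i=1$, $S_j=-1$ and $V_{ij}>\rho_i+\rho_j$ is therefore at most $e^{-2(\rho_i+\rho_j)}$. Summing over pairs and averaging, no pair does this, except with probability $Ce^{-4t}$.

If neither $i$ nor $j$ is crowded, then $\psi(r_i)-\psi(r_j)$ differs from $V_{ij}$ by at most $C(\rho_i^4+\rho_j^4)$. To see this, write $r_{ij}=|r_i-r_j|$. There are three contributions.
\begin{enumerate}
\item The charges $i$ and $j$ give at most $C+2\ln(1+r_{ij})\le C(\rho_i+\rho_j)$.
\item Replacing $G$ by $G_1$ affects at most $C\rho_i^d$ sites near $r_i$, each by at most $\rho_i$, and similarly near $r_j$.
\item To replace $G_h$ by $G$, use the first bound in Eq.~\eqref{err} for sites within $2r_{ij}$ of $r_i$, and the second, summed along a path from $r_i$ to $r_j$, for the others. Since $h^2/r^d\le r^{2-d}$ for $r\ge h$, part (a) bounds the total by $C[\rho_i^{d+1}+\rho_j^{d+1}+\ln(1+r_{ij})]$.
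\end{enumerate}
Hence there is a $\mu$ such that, at all uncrowded sites,
\begin{equation}
\psi(r_i)\le\mu+C\rho_i^4\quad\text{if }S_i=1,\qquad
\psi(r_i)\ge\mu-C\rho_i^4\quad\text{if }S_i=-1 .
\label{chem}
\end{equation}

\textit{Maximum principle.} Let $y_*$ maximize $\psi(y)-|y|$, and put $\rho=\rho(y_*)$. Suppose that the maximum exceeds $\mu+t^5$. Then $\psi(y_*)-\mu\ge c\rho^5$.

The function $W=\psi(y_*)+5\rho-\psi$ is nonnegative on $B(y_*,5\rho)$ and equals $5\rho$ at the center. It differs from a harmonic function by the free-space potential of the spread charges in $B(y_*,6\rho)$, which is at most $C\rho^d\ln\rho$ in magnitude. Harnack's inequality gives $W\le C\rho^d\ln\rho$ on $B(y_*,3\rho)$. Thus $\psi-\mu\ge c\rho^5$ on this ball, and by Eq.~\eqref{chem} all its uncrowded spins are negative.

The mean of $\psi$ over the sphere of radius $2\rho$ about $y_*$ is $\psi(y_*)-\sum_jS_jv_j$. By Newton's theorem the weights obey $0\le v_j\le C\ln\rho$. They vanish outside $B(y_*,3\rho)$, and they are at least $c\rho^{2-d}$ inside $B(y_*,\rho)$. So the mean exceeds $\psi(y_*)$ by at least
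\[
c\rho^{2-d}(\rho^d-\rho)-C\rho\ln\rho>2\rho .
\]
This contradicts the choice of $y_*$. The lower bound in (b) follows by reversing all spins.
\epf

\subsection{Force fluctuations}
\label{sec:force}

Let $hX_{i,e}$ be the change in $\mathcal H$ when $r_i$ is moved to $r_i+he$ at fixed spins. Up to its sign, $X_{i,e}$ is a component of the force on site $i$. Since $G_h(0)$ is finite, it is defined even if the new position is occupied.

\begin{lemma}
\label{lem:force}
For $0<\epsilon\le1$, and for any given position of site $i$,
\begin{equation}
\Pr\left(|X_{i,e}-\langle X_{i,e}\rangle|>\epsilon\right)\le 8c_d\max(T,h)/\epsilon^2 .
\end{equation}
\end{lemma}

\prf Take $i=1$ and fix $r_2,\dots,r_N$. Let $Z(y)$ be the partition function with $r_1=y$, where $y$ is any lattice point. Then $Z(y+he)/Z(y)=\langle e^{-\beta hX_{1,e}}\rangle_y$. The logarithms of these ratios sum to zero over all $y$ and $e$. With $Y_e=X_{1,e}-\langle X_{1,e}\rangle_y$, this gives the sum rule
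\begin{equation}
\sum_{y,e}\ln\langle e^{-\beta hY_e}\rangle_y=\beta h\sum_{y,e}\langle X_{1,e}\rangle_y .
\label{sumrule}
\end{equation}
By Eq.~\eqref{green} and neutrality,
\[
\sum_eX_{1,e}=-c_dh/N-c_dh^{1-d}\sum_{j\ge2}S_1S_j\,\delta_{y,r_j}.
\]
So the right side of Eq.~\eqref{sumrule} is at most $\beta c_dh^{2-d}N$. Each term on the left is nonnegative by Jensen's inequality. We keep one direction $e$ and the unoccupied points $y$, of which there are at least $Nh^{-d}/2$. Averaging over the other sites gives
\[
\av{\ln\langle e^{-\beta hY_e}\rangle}\le2c_d\beta h^2 .
\]

Put $\lambda=\min(\beta h,1)$. The function $u\mapsto\ln\langle e^{-uY_e}\rangle$ is convex and vanishes at zero, so $\av{\ln\langle e^{-\lambda Y_e}\rangle}\le2c_d\lambda h$. The function $e^{-z}-1+z$ is nonnegative, and is at least $(\lambda\epsilon)^2/3$ when $|z|\ge\lambda\epsilon$. Hence $\ln\langle e^{-\lambda Y_e}\rangle$ is at least $(\lambda\epsilon)^2/4$ times the thermal probability that $|Y_e|>\epsilon$. The result follows from $h/\lambda=\max(T,h)$ and translation invariance.
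\epf

\subsection{Rigidity}
\label{sec:rigid}

If two copies produce nearly the same forces, we will find that the field of the spins on which they disagree nearly vanishes at the sites where they agree. We now show that this is very unlikely, however the spins are chosen.

Let $B_r$ denote the ball of radius $r$ about a fixed center, and put
\begin{equation}
a=k^{1/2},\qquad m=\lceil a^{7/5}\rceil,\qquad s=a^{-1/10},\qquad J=150 .
\end{equation}
Call a set of points in $B_{20a}$ \textit{admissible} if it has at most $10^5a^d$ members, no two are closer than $a^{-15}$, and no ball of radius $2s$ contains more than $J$ of them. Given such a set $D$, signs $\tau_j=\pm1$ and a harmonic function $P$, write
\begin{equation}
\Phi(y)=\sum_{j\in D}\tau_jG_0(y-r_j)+P(y).
\label{Phi}
\end{equation}

We use the following form of the propagation of smallness~\cite{LM}. Let $f$ be harmonic in $B(y,2r)$, with $|f|\le M$. Suppose that $|f|\le\epsilon$ on a subset of $B(y,r)$ that occupies at least a fraction $\delta$ of its volume. Then
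\begin{equation}
|f|\le C\epsilon^{\alpha}M^{1-\alpha}\quad\text{on }B(y,r),
\label{prop}
\end{equation}
where $C$ and $\alpha\in(0,1)$ depend only on $d$ and $\delta$.

\begin{lemma}
\label{lem:sub}
Fix $\delta>0$ and let $a$ be large enough. Suppose that $D$ is admissible and has a point in $B_a$, and that $|\nabla P|\le a^{22}$ on $B_{4a}$. Then the set $\Sigma=\{y\in B_a:|\nabla\Phi(y)|\le3e^{-m}\}$ occupies at most a fraction $\delta$ of $B_a$.
\end{lemma}

\prf Suppose not. We carry the smallness of $\nabla\Phi$ up to one of the charges and contradict Gauss's law. Constants in this proof may depend on $\delta$. Note that $|\nabla\Phi|\le a^C$ at points of $B_{4a}$ whose distance from $D$ is at least $cs$.

\textit{An empty ball.} For $y\in B_a$, let $w=w(y)\le2a$ be the distance from $y$ to $D$. The points with $w<10s$ have volume $O(a^ds^d)=o(a^d)$. By Vitali's lemma, the rest of $\Sigma$ is covered by balls $B(y,w/4)$, with $y\in B_a$ and $w\ge10s$, for which the balls $B(y,w/20)$ are disjoint. So $\Sigma$ fills a fraction at least $c\delta$ of one ball $B(y,w/4)$. Applying Eq.~\eqref{prop} to each component gives $|\nabla\Phi|\le a^Ce^{-cm}$ on that ball.

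The mean square of a harmonic function over the sphere of radius $r$ is a power series in $r^2$ with nonnegative coefficients. Its logarithm is therefore convex in $\ln r$. Apply this to $\nabla\Phi$ on the spheres about $y$ of radii $w/4$, $w-s/8$ and $w-s/16$. The innermost sphere enters with weight at least $cs/w\ge ca^{-11/10}$. Poisson's formula then gives
\begin{equation}
|\nabla\Phi|\le a^C\exp(-ca^{3/10})\quad\text{on }B(y,w-s/4).
\label{small}
\end{equation}

\textit{A sphere around a charge.} Let $r_0\in D$ be at distance $w$ from $y$, and put $\sigma=s/(2J+2)$. At most $J$ points of $D$ lie in $B(r_0,2s)$. Hence for some $r\in[s+\sigma,2s-\sigma]$ the shell $r-\sigma<|z-r_0|<r+\sigma$ contains none of them.

Let $\Gamma$ be the sphere of radius $r$ about $r_0$. The ball of radius $\sigma$ about the point of $\Gamma$ nearest to $y$ lies in the region of Eq.~\eqref{small}. Every other point of $\Gamma$ can be reached from there by a chain of balls of radius $\sigma/4$, centered on $\Gamma$ at spacing at most $\sigma/4$. The number of balls needed depends only on $J$. Applying Eq.~\eqref{prop} along the chain shows that Eq.~\eqref{small} holds on all of $\Gamma$, with new constants. The same bound then holds on $\Gamma$ for $|\Phi-\Phi_0|$, with a suitable constant $\Phi_0$.

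\textit{Gauss's law.} Let $\zeta$ be a complex coordinate on a plane through $r_0$, extended to space by orthogonal projection. We choose the plane so that $|\zeta(r_j)-\zeta(r_0)|\ge|r_j-r_0|/2J$ for the other points $r_j$ of $D$ inside $\Gamma$. For $d=2$ this is automatic. For $d=3$, each point excludes at most a fraction $1/4J^2$ of the normal directions, so a choice exists. Taking the product over these points, put
\[
Q(z)={\rm Re}\prod_j\frac{\zeta(z)-\zeta(r_j)}{\zeta(r_0)-\zeta(r_j)} .
\]
This function is harmonic, equals one at $r_0$ and vanishes at the other enclosed charges. Both $|Q|$ and $|\nabla Q|$ are at most $a^C$ on $\Gamma$. Green's identity gives
\[
c_d=\Big|\oint_\Gamma\big[(\Phi-\Phi_0)\,\partial_nQ-Q\,\partial_n\Phi\big]\Big|\le a^C\exp(-ca^{3/10}),
\]
which is false for large $a$.
\epf

Call the center \textit{regular} if the sites in $B_{20a}$ form an admissible set, $B_a$ contains at least $a^d$ sites, and the concentric cube of side $a/20$ is not empty. The conditions on numbers of sites fail with probability at most $Ce^{-ca^d}$. The other two fail with probability at most $Ca^d(a^{-15d}+s^{dJ})\le Ca^{-28}$. A center is therefore irregular with probability at most $k^{-13}$.

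Call the center \textit{flexible} if one can split the sites of $B_{20a}$ into sets $A$ and $D$, choose signs $\tau_j$ on $D$, and choose a harmonic $P$ with $|P|\le a^{21}$ on $B_{19a}$, so that:
\begin{enumerate}
\item $D$ has a site in $B_a$, and $A$ contains at least half of the sites in $B_a$;
\item $|\nabla\Phi|\le e^{-m}$ at every site of $A\cap B_a$.
\end{enumerate}
Both properties depend only on the positions, and not on the Gibbs measure.

\begin{lemma}
\label{lem:rigid}
For large $k$, a center is both regular and flexible with probability at most $e^{-a^d}$.
\end{lemma}

\prf Truncating the expansion of $P$ in spherical harmonics at degree $m$ changes $\nabla P$ on $B_{4a}$ by at most $a^C(4/19)^m\le e^{-m}$. So we may replace $e^{-m}$ by $2e^{-m}$ in condition 2 and take $P$ in the compact convex set
\[
\mathcal K=\{\text{harmonic polynomials of degree}\le m\text{ with }P(0)=0\text{ and }|\nabla P|\le a^{22}\text{ on }B_{4a}\}.
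\]
Its dimension $n_P$ is at most $Cm^{d-1}$, which is $o(a^d)$.

Label the sites in random order. Condition on the number $n\le10^5a^d$ of sites in $B_{20a}$, and on which labels lie in $B_a$. Fix one of the at most $3^n$ choices of $A$, $D$ and $\tau$ that satisfy condition 1. Condition also on the positions in $D$, which we may assume admissible. The sites of $A\cap B_a$ are then a uniform sample from the remaining lattice points of $B_a$.

Each of these sites confines $P$ to a closed convex subset of $\mathcal K$. Suppose that these subsets have a common point, and let $P_*$ be the common point of least Euclidean norm. Apply Helly's theorem to the subsets together with the open ball $\|P\|<\|P_*\|$. It shows that $P_*$ is already the least-norm point for a set $I$ of at most $n_P+1$ of the sites.

There are at most $2^n$ choices of $I$. Once we fix $I$ and its positions, $P_*$ is determined. The other sites of $A\cap B_a$, which number at least $a^d/3$, must all lie at points where $|\nabla\Phi|\le2e^{-m}$ and the distance to $D$ is at least $a^{-15}$. Across the lattice cell of such a point, $\nabla\Phi$ changes by at most $ha^C$. This is less than $e^{-m}$, because $h\le e^{-a^2}$. By Lemma~\ref{lem:sub}, each successive site therefore lands at such a point with conditional probability at most $3\delta$.

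The total probability is at most $6^n(3\delta)^{a^d/3}$. For a small enough fixed $\delta$, this is at most $e^{-a^d}$.
\epf

\subsection{The overlap}
\label{sec:overlap}

We now prove the theorem. Divide $\Lambda$ into cubic \textit{blocks} of side $R\in[k^4,2k^4]$, and let $Q_B=R^{-d}\sum_{r_i\in B}q_i$ be the overlap in block $B$. Call two adjacent blocks \textit{aligned} if their overlaps are both at least $1-2/k$, or both at most $-(1-2/k)$. We first show that
\begin{equation}
\Pr(\text{two given adjacent blocks are not aligned})\le p\equiv e^{-k+3m}.
\label{align}
\end{equation}

Tile the two blocks by cubic \textit{cells} of side between $a/20$ and $a/10$. There are at most $k^{11}$ cells. We attach the balls of Sec.~\ref{sec:rigid} to the center of each one, and consider five events.
\begin{enumerate}
\item Lemma~\ref{lem:screen} holds for both copies, with $t=k^2$ and the origin in one of the blocks. This fails with probability at most $Ce^{-ck^2}$.
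\item In both copies, $|X_{i,e}-\langle X_{i,e}\rangle|\le e^{-m}/2$ for all $e$ and all sites within distance $a$ of the blocks. By Lemma~\ref{lem:force}, this fails with probability at most $CR^de^{-k+2m}$.
\item No regular cell is flexible. By Lemma~\ref{lem:rigid}, this fails with probability at most $k^{11}e^{-k}$.
\item At most $Ck$ cells are irregular. To bound the failure probability, split the cells into a bounded number of classes, within each of which the balls $B_{20a}$ are disjoint. Under independent occupation, a class has $k$ or more irregular cells with probability at most $(k^{11}k^{-13})^k\le e^{-k}$.
\item Each block has at least $(1-1/k)R^d$ sites, and no cell has more than $k^2$. By Chernoff bounds, this fails with probability at most $e^{-k}$.
\end{enumerate}
The failure probabilities add up to less than $p$. Assume from now on that all five events occur.

We claim that $q_i$ is constant on the ball $B_a$ of every regular cell. Suppose not. Let $A$ be the set of all sites at which $q_i$ takes its more frequent value in $B_a$, and let $D$ be the set of all other sites. Since both copies are neutral, $\sum_{j\in D}S_j=0$. Put
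\[
\Phi(y)=\sum_{j\in D}S_jG(y-r_j).
\]
By neutrality, $\Phi$ has the form of Eq.~\eqref{Phi} in $B_{20a}$, with charges on $D\cap B_{20a}$ and $P$ harmonic. On $B_{19a}$ we obtain the same $P$ if all charges are spread over unit spheres. Spreading turns $\Phi$ into $(\psi\pm\psi')/2$, where $\psi'$ is the potential of the second copy. By event 1, after subtracting a constant,
\[
|P|\le k^{10}+Ck^4+Ca^d\ln a\le a^{21}\quad\text{on }B_{19a}.
\]

Now let $i\in A\cap B_a$. The difference $S_iS_j-S_i'S_j'$ equals $2S_iS_j$ for $j\in D$ and vanishes for $j\in A$. Hence
\begin{align}
X_{i,e}(S)-X_{i,e}(S')&=\frac{2S_i}{h}\sum_{j\in D}S_j\,[G_h(r_i+he-r_j)-G_h(r_i-r_j)]\nonumber\\
&=2S_i\,e\cdot\nabla\Phi(r_i)+O(ha^C).
\end{align}
The error term has two parts. The lattice correction is controlled by Eq.~\eqref{err}, using admissibility for nearby sites and Lemma~\ref{lem:screen}(a) for distant ones. The finite difference is controlled by the second derivatives of Eq.~\eqref{Phi}, which are at most $a^C$ near $r_i$. Event 2 now gives $|\nabla\Phi(r_i)|\le(\sqrt3/2)e^{-m}+O(ha^C)\le e^{-m}$. So the cell is flexible, contrary to event 3. This proves the claim.

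The ball $B_a$ of a cell contains the adjacent cells, and regular cells are not empty. Adjacent regular cells therefore carry the same value of $q_i$.

Call a layer of cells (a row or column for $d=2$, a plane for $d=3$) \textit{clean} if all its cells are regular. By event 4, at most $Ck$ layers in each direction are not clean. Clean layers exist in every direction, and those in different directions intersect, so their union is connected. At most $(Ck)^d$ cells lie outside this union, and by event 5 they contain at most $Ck^5$ sites. All other sites of the two blocks have the same $q_i$. Since $R^d\ge k^8$, the blocks are aligned. This proves Eq.~\eqref{align}.

Next fix a reference block, and let $\omega$ be the sign of its overlap. Any block $B$ is joined to it by a fixed path of at most $\ell$ steps between adjacent blocks. With probability at least $1-\ell p$ every step is aligned, and then $\omega Q_B\ge1-2/k$. The mean square of $Q_B$ is at most $2$, so the Cauchy-Schwarz inequality gives
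\begin{equation}
\av{\langle\omega Q_B\rangle}\ge(1-2/k)(1-\ell p)-\sqrt{2\ell p}.
\end{equation}
For $\ell\le\ell_*$ we have $\ell p\le\exp(-k^{3/4}+3\lceil k^{7/10}\rceil)$, so the right side exceeds $1-3/k$. Averaging over $B$ proves Eq.~\eqref{main}.

It remains to derive the consequences. Take $\ell$ to be $\min(L,\ell_*)$, rounded down to a multiple of $h$. Every term $C_{ij}^2=\langle q_iq_j\rangle$ is nonnegative. We may therefore keep only the pairs inside $\Lambda$ and average over its translates, which gives
\begin{equation}
\chi_{SG}\ge\ell^{-d}\Big[\Big\langle\Big(\sum_{r_i\in\Lambda}q_i\Big)^2\Big\rangle\Big]_{\rm av}\ge(1-6/k)\,\ell^d .
\end{equation}
This proves the statements about $\chi_{SG}$. For $L\le\ell_*$, the inequality $q^4\le q^2$ then gives $g\ge1-4/k$.

Finally, cubic symmetry and $0\le\chi_{SG}(\mathbf p_{\min})\le\chi_{SG}$ imply
\[
\xi_L^2\ge\frac{c}{N\chi_{SG}}\sum_{i,j}\av{C_{ij}^2\,|r_i-r_j|^2}.
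\]
Pairs closer than $r$ contribute at most $1+Cr^d$ to $\chi_{SG}$. At least half of $\chi_{SG}$ therefore comes from distances above $c\chi_{SG}^{1/d}$. Hence $\xi_L\ge c\chi_{SG}^{1/d}$, which completes the proof of the theorem.

\subsection{Two dimensions}

In the dilute limit, Eq.~\eqref{chi} gives
\begin{equation}
\liminf_{L\to\infty}\chi_{SG}\ge T^{-2+o(1)},\qquad \liminf_{L\to\infty}\xi_L\ge T^{-1+o(1)} .
\end{equation}
The thermodynamic limit is taken first, and no scaling assumption is made.

Suppose now that $T_c=0$ and that Eq.~\eqref{fss} holds. Take $T=L^{-u}$ with $u>\max(1,1/\nu)$. The scaling variable then tends to zero, while the theorem gives $\chi_{SG}/N\to1$. Hence $2-\eta=d$. If $\nu$ were less than one, any fixed value of $L^{1/\nu}T$ would have $L\le\ell_*$ for large $L$. This would force $\widetilde g\equiv1$, which is excluded. Thus
\begin{equation}
\eta=2-d,\qquad \nu\ge1,\qquad \gamma=d\nu\ge d .
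\label{exps}
\end{equation}
For $d=2$ this establishes, in the dilute limit, the value $\eta=0$ that was assumed in Ref.~\cite{RMY}. The bound on $\nu$ is consistent with their estimates, though well below them. It is above the value $\nu=0.68(1)$ found for infinite-component spins~\cite{Rehn15}.

Reference~\cite{RMY} also raised the possibility that the high-temperature screening length, which is proportional to $\sqrt T$, persists down to $T=0$. In the dilute limit it cannot persist as the range of the correlations $C_{ij}$, since that range diverges.

\subsection{Three dimensions}

For $d=3$ the dilute limit obeys
\begin{equation}
\liminf_{L\to\infty}\chi_{SG}\ge T^{-3+o(1)},\qquad \liminf_{L\to\infty}\xi_L\ge T^{-1+o(1)} .
\end{equation}
The Ising model therefore cannot remain a paramagnet with bounded susceptibility down to $T=0$, which is the behavior suggested for vector spins in Ref.~\cite{Rehn15}. Either the susceptibility is already infinite at some positive temperature, or it diverges at $T=0$ at least as fast as stated. If the divergence at $T=0$ follows Eq.~\eqref{fss}, then Eq.~\eqref{exps} gives $\eta=-1$ and $\gamma\ge3$. Both scenarios discussed in Ref.~\cite{RMY}, a positive $T_c$ and a lower critical dimension equal to three, are compatible with these bounds.

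\section{Conclusions}
\label{sec:concl}

We have proved that the dilute random Coulomb antiferromagnet freezes at low temperature in two and three dimensions. Two equilibrium copies agree up to a sign over distances $T^{-1+o(1)}$, and $\chi_{SG}$ grows at least as $T^{-d+o(1)}$. Up to the $o(1)$, the length is the one that the link overlap identity gives for the Gaussian EA model, although no coupling can be varied on its own here.

Several questions remain open. We have not shown that $T_c=0$ for $d=2$, or that $T_c>0$ for $d=3$, and we have not identified the universality class. The theorem concerns the overlap and says nothing about the spatial pattern of the frozen spins. At fixed $x>0$ our bound stops growing at $T\sim x^{1/d}$, where it gives $\chi_{SG}\ge x^{-1+o(1)}$. The constant $k_0$ is also very large, so the theorem does not constrain existing simulations quantitatively. The restriction to small $x$ enters because a site cannot be moved by less than one lattice spacing, and removing it would require a substitute for Lemma~\ref{lem:force}.

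\end{document}
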